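\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\prim}{\mathrm{prim}}

\title{The Severi variety of curves on a bielliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a general bielliptic surface, of any of the seven types, we show that the curves of given algebraic class and geometric genus which lift to no non-trivial unramified cover form an irreducible family. The genus may be anything from $6$ up to the arithmetic genus. The class may be divisible, and we only ask that its two degrees be at least $3$ and $5$.

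The proof degenerates the surface to a cycle of elliptic ruled surfaces, and uses the Hurwitz space of genus two covers of an elliptic curve to pass from one limit curve to another.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In a connected family of curves of constant geometric genus on a surface, the image of the fundamental group of the normalization does not change. The Severi problem asks whether anything else distinguishes such families, once the class and the genus are fixed. We study it on bielliptic surfaces.

\subsection{Severi varieties}
Let $S$ be a smooth complex projective surface and $\beta\in\operatorname{NS}(S)$ an algebraic equivalence class. The \emph{Severi variety} $V_{\beta,g}(S)$ parametrizes integral curves of class $\beta$ and geometric genus $g$. A curve is \emph{primitive} if the fundamental group of its normalization surjects onto $\pi_1(S)$. We write $V^{\prim}_{\beta,g}(S)$ for the locus of primitive curves. Every curve is the image of a primitive curve on an unramified cover, so these loci are the ones to understand.

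For the plane, irreducibility is a theorem of Harris \cite{Ha}, extended to every characteristic by Christ, He and Tyomkin \cite{CHT}. The model for irregular surfaces is the theorem of Gabai and Kazez \cite{GK} that primitive simply branched covers of a curve, of given degree and genus, form a connected family. Bujokas \cite{Bu} gave an algebraic proof of it for an elliptic target $E$. He deduced that primitive curves in $E\times\PP^1$ of degree $d\ge 2g-1$ over $\PP^1$ form an irreducible family, and conjectured that $d\geq3$ is enough.

In Kodaira dimension zero, the results that allow many nodes concern indivisible classes. Zahariuc \cite{Za} determined the components for such classes on a general abelian surface, and Bruno and Lelli-Chiesa \cite{BLC} treat a general K3 surface for $g\ge4$. On bielliptic surfaces, Blomme \cite{Bl} computed the Gromov--Witten invariants. We know of no earlier irreducibility statement for them, apart from general criteria such as \cite{Ba}, which need the number of nodes to be small compared with the positivity of the class.

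\subsection{Bielliptic surfaces}
A bielliptic surface is a quotient $S=(E\times F)/G$ of a product of elliptic curves, where $G$ is a finite group of translations of $E$ acting faithfully on $F$ with $F/G\cong\PP^1$. There are seven types. Let $m\in\{2,3,4,6\}$ be the order of $K_S$, and set $\nu=|G|/m$. By \cite{Se}, every class is numerically equivalent to
\[
\tfrac wm E+\tfrac n\nu F
\]
for unique integers $w,n$. We say that it has \emph{bidegree} $(w,n)$. Its arithmetic genus is $wn+1$. We call $S$ \emph{general} if $E$ lies outside a countable set, which may depend on $F$ and on the type.

\begin{theorem}\label{thm:main}
Let $S$ be a general bielliptic surface, and $\beta\in\operatorname{NS}(S)$ a class of bidegree $(w,n)$ with $w\ge3$ and $n\ge5$. For every $g$ with $6\le g\le wn+1$, the variety $V^{\prim}_{\beta,g}(S)$ is non-empty and irreducible, of dimension $g-1$.
\end{theorem}

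This is the bielliptic analogue of the statement conjectured in \cite{Bu}. In contrast with the theorem proved there, the genus may be either very small or very large compared with the degrees.

\subsection{Our strategy}
We let $E$ degenerate, so that $S$ breaks into a cycle of elliptic ruled surfaces. A general limit curve consists of \emph{floors}, which cover the elliptic base, joined by weighted rulings. This degeneration and its \emph{pearl diagrams} were used for enumeration in \cite{Bl}, and are cyclic versions of the floor diagrams of \cite{BM}. The idea of proving irreducibility by walking from one floor diagram to another is that of \cite{CHT}, and the idea of first lowering the genus goes back to \cite{Ha}.

Since $K_S$ is numerically trivial and the cycle has no ends, there are no free contact points with which to start the recursion of Caporaso--Harris \cite{CH}. We use the positivity of the Hodge bundle instead. It shows that a component either acquires more floors or contains curves of lower genus, and this reduces us to diagrams that we call \emph{necklaces}. We then change the floors of a necklace two at a time, through covers of genus two. Such covers play a related role in \cite{Bu,Za}. Primitivity eventually yields a ruling of weight one, which we carry around the necklace to put it in a normal form.

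We will use the following theorem of Kani \cite{Ka}, which is the base case of the induction in \cite{Bu}.

\begin{theorem}[Kani]\label{thm:kani}
The primitive covers of degree $N\geq2$ of a fixed elliptic curve by smooth curves of genus two form an irreducible family.
\end{theorem}

\subsection{Guide to readers}
\begin{itemize}
\item In Section \ref{sec:limits} we set up the degeneration and prove a dimension bound for limit curves.
\item In Section \ref{sec:two} we describe the degenerations of a floor of genus two.
\item In Section \ref{sec:necklaces} we show that every primitive component contains a necklace with as many floors as possible.
\item In Section \ref{sec:one} we produce an edge of weight one. This does not use Section \ref{sec:necklaces}.
\item In Section \ref{sec:irr} we reach the normal forms and prove Theorem \ref{thm:main}.
\end{itemize}

\section{Limits of Curves}\label{sec:limits}

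\subsection{The degeneration}
Let $z$ and $x$ be linear coordinates on the universal covers of $E$ and $F$. An element of $\pi=\pi_1(S)$ acts by $(z,x)\mapsto(z+a,\chi x+b)$. The numbers $a$ form the Albanese lattice, and the character $\chi\colon\pi\to\mu_m$ factors through it. Rescale $z$ so that this lattice has a basis $1,\tau$ with $\operatorname{Im}\tau>0$ and $\chi(1)=1$, and put $\zeta=\chi(\tau)$. After moving the origin of $x$, we have
\[
\pi=H\rtimes\langle\gamma\rangle,\qquad \gamma(z,x)=(z+\tau,\zeta x),
\]
where $H\cong\Z^3$ is a group of translations with $z(H)=\Z$. Projection to the $x$-plane gives an exact sequence
\[
0\to\Z\eps\to H\to\Lambda\to0,
\]
where $\eps=(\nu,0)$ is central in $\pi$. Thus $\C^2/H$ is a $\C^*$-bundle over $F_0=\C/\Lambda$, given by a class $\eta\in\Pic^0F_0$ of order $\nu$. The curves $z=\text{const}$ are copies of $F$, and $\eta$ generates the kernel of $\Pic F_0\to\Pic F$.

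Letting $\tau$ vary, we get surfaces $S_t$, with $t=e^{2\pi i\tau/\nu}$. Let $P$ be the $\PP^1$-bundle compactifying $\C^2/H$. Stack infinitely many copies of $P$, gluing the upper section of each to the lower section of the next. Let $X_k$ be the quotient in which $\gamma$ shifts by $k$ copies and multiplies $x$ by $\zeta$. We call the copies of $P$ \emph{levels}, and the double curves \emph{gaps}. The construction of the Tate curve gives a projective family $\mathcal S[k]$ over a small polydisc, with central fiber $X_k$, in which the coordinate $t_i$ smooths the $i$-th gap. Its smooth fibers are the $S_t$, with $t=t_1\cdots t_k$. See \cite[\S2]{Bl}. We usually lift curves to the infinite stack, where they are periodic. Everything we prove has a mirror version with up and down exchanged.

By a \emph{component} we mean an irreducible component $V$ of the space of pairs $(t,C)$, where $t\ne0$ is small and $C\subset S_t$ is an integral curve of geometric genus $g$ and bidegree $(w,n)$, on whose normalization $\chi$ is non-trivial. Throughout, $w\ge3$ and $n\ge5$. We write $\pi(V)\subset\pi$ for the image of the fundamental group of the normalization. We also use $\chi$ for the associated flat line bundle. The normal sheaf has Euler characteristic $g-1$, and modulo torsion it embeds in $\omega\otimes\chi$. So $V$ dominates the $t$-disc, with fibers of dimension $g-1$ (see \cite[\S2]{CH}).

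\subsection{Floors and diagrams}
A stable map $f\colon C\to X_k$ is \emph{admissible} if the preimage of the gaps consists of nodes, whose two branches go to adjacent levels and meet the gap with the same multiplicity. This multiplicity is the \emph{weight} of the node, and the two points over it in the normalization are \emph{contact points}. The other nodes are \emph{interior}, and have weight zero.

A \emph{limit} of $V$ is an admissible map that is a limit, in some $\mathcal S[k]$, of normalizations of curves of $V$. We also say that $V$ \emph{contains} it. By the theory of expanded degenerations \cite{Li,Ki}, every arc of curves of $V$ with $t\to0$, and every arc of limits, converges to a limit after base change and insertion of new levels in the gaps.

\begin{definition}
A \emph{floor} is a component of $C$ on which $x$ is not constant. Its \emph{degree} is its degree over $F_0$, and its \emph{lattice} is the image of its $H_1$ in $\Lambda$. A smooth rational component is a \emph{cylinder} if it has two contact points, and a \emph{pair of pants} if it has three.

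A \emph{diagram} is an admissible map without interior nodes, whose components are cylinders and floors, each floor being either of genus one or birational onto its image. Its \emph{edges} are the chains of cylinders and nodes joining floors. It is a \emph{pearl diagram} if all floors have genus one.

A \emph{necklace} is a pearl diagram with one floor on each level and no cylinders. The edges joining two consecutive floors form a \emph{bundle}, whose weights add up to $w$. A bundle is \emph{simple} if it has one edge, and a necklace is simple if all its bundles are.
\end{definition}

The degrees of the floors add up to $n$. The weights form a real $1$-cycle on the dual graph of $C$. By a \emph{flow} we mean a $1$-cycle with coefficients in the local system $\chi$. Flows form a space of dimension $b_1-1$, where $b_1$ is the first Betti number of the graph.

On a floor of genus one, the weighted divisors of lower and upper contact points differ by the pullback of $\eta$. Conversely, such divisors determine the floor up to translation in $z$. Hence the pearl diagrams with given weighted graph and lattices form a smooth variety of dimension $g-1$, and the possible velocities $\dot x_e$ of the edges are exactly those for which $(w_e\dot x_e)$ is a flow. In a necklace, different bundles move independently, each keeping $\sum w_ex_e$ constant.

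\begin{lemma}\label{lem:graph}
Take two half-edges at the same vertex, oriented outwards, with non-zero signed weights $w_1,w_2$. If $\phi_1/w_1=\phi_2/w_2$ for every flow $\phi$, then $w_1+w_2=0$.
\end{lemma}
\begin{proof}
This is clear if they belong to the same edge. Otherwise, the functional $\phi_1/w_1-\phi_2/w_2$ is the coboundary of a twisted function $u$ on the vertices. As the weights form a cycle, $\sum_e w_e\bigl(|u(\text{head})|^2-|u(\text{tail})|^2\bigr)=0$. Only our two edges contribute. If $u_0$ is the value at their common vertex, we get
\[
0=w_1\bigl(|u_0+\tfrac1{w_1}|^2-|u_0|^2\bigr)+w_2\bigl(|u_0-\tfrac1{w_2}|^2-|u_0|^2\bigr)=\tfrac1{w_1}+\tfrac1{w_2}.\qedhere
\]
\end{proof}

\subsection{The dimension bound}
We start with two obstructions to smoothing. A \emph{cluster} is a connected component of the union of the interior nodes and the contracted components.

\begin{lemma}\label{lem:obstruction}
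Let $f\colon C\to X_k$ be a limit of $V$.
\begin{enumerate}
\item Suppose a cluster meets one non-contracted branch, or two transverse ones, and $f$ is unramified on them. Then the cluster is a single node, and some flow does not vanish at it.
\item Suppose a connected subcurve $C'$ meets the rest of $C$ at one interior node. If $x$ is constant on $C'$ and $dx\ne0$ on the other branch, then every section of $\omega_{C'}\otimes\chi^{-1}$ vanishes at the node. The same holds for $z$ and $\omega_{C'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The part of a nearby smooth curve that converges to the cluster is connected, and normalizes a deformation of a smooth or nodal germ. So it is a disc or an annulus $uv=\lambda\neq0$. By stability, the cluster is a node. The integral $I$ of $x\,dz$ over the vanishing circle is $\lambda$ times a unit, so it is non-zero and tends to zero.

Suppose every flow vanishes at the node, and cut the curve along the circle. Then $\chi$ is trivial on one of the resulting surfaces, which is bounded either by one copy of the circle, or by two copies on which the trivializations disagree. Cap it with small discs. We get a closed surface in the abelian cover $\C^2/\ker\chi$, on which the period of $dx\wedge dz$ is a non-zero constant times $I$. Along an arc, this period is $a+b\tau$ with $a,b$ constant. It tends to zero as $\tau\to i\infty$, so it vanishes, a contradiction.

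(2) Describe the nearby curves by plumbing, with $uv=\lambda\ne0$ at the node and $v$ a coordinate on $C'$. Omitting this one plumbing gives a deformation of $C'$, to which a given section $\theta$ extends. The form $x\theta$ is holomorphic outside a small disc about $v=0$, so its integral over the boundary circle is zero. On the annulus $x=A(u)+B(v)$, with $A'(0)$ bounded away from zero. Hence the integral is $2\pi i\lambda\bigl(A'(0)\theta(0)+o(1)\bigr)$, and $\theta(0)=0$.
\end{proof}

\begin{proposition}[The dimension bound]\label{prop:dim}
Let $f\colon C\to X_k$ be a general member of an irreducible family of limits of $V$, whose image cycles vary in $d$ dimensions. Then $d\le g-1$.
\begin{enumerate}
\item If $d=g-1$, then $f$ is a diagram, and its floors are birational onto their images.
\item Suppose $d=g-2$, and the normalization of some component $K$ varies in moduli while the cycle stays fixed. Then $K$ is smooth of genus one, has two contact points, and takes the place of a cylinder in an edge joining two floors. The other components are cylinders and birational floors. There is at most one interior node, and it joins a ramification point of $z|_K$ to a floor transverse to the ruling.
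\end{enumerate}
\end{proposition}
\begin{proof}
A tangent vector to the family gives a section $\dot x\,dz-\dot z\,dx$ of $\omega_C\otimes\chi$, which measures the displacement of the images of the components. These sections form a space $T$ of dimension at least $d$. It lies in the space $A$ of sections that
\begin{itemize}
\item have no residue at interior nodes,
\item are constant multiples of $dz$ on each component that is not a floor, and
\item vanish where $f$ ramifies on a floor, away from the gaps.
\end{itemize}
Since $h^0(\omega_C\otimes\chi)=g-1$, the bound follows.

Let $R\subset H^0(\omega_C\otimes\chi)$ be the space of holomorphic forms on the normalization. The quotient by $R$ is the space of flows. In case (2), either $K$ has positive genus and is not a floor, or it is a floor with a moving branch point over its image. Either way $R\not\subset A$. So in both cases $T=A$, and $A$ surjects onto the flows. Moreover $R/(R\cap A)$ is zero in case (1), and in case (2) it is a line coming from $K$.

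It follows that all flows vanish at the interior nodes. By Lemma \ref{lem:graph}, every non-contracted component other than a floor has exactly two contact points.

Next, a floor $\Gamma$ with contact points is birational. Suppose it is a multiple cover of the normalization $\Gamma'$ of its image. On $\Gamma$, the sections in $T$ are pulled back from $\Gamma'$. By Lemma \ref{lem:graph}, the cover is then totally ramified over each contact point of $\Gamma'$, and there are at least two of these. So $g(\Gamma)>g(\Gamma')$. As $T=A$, there must be further ramification, and Riemann--Hurwitz gives $g(\Gamma)\ge g(\Gamma')+2$. Then $T$ has codimension at least two, which is false.

Now cut $C$ at its interior nodes into \emph{pieces}. This does not change the space of flows. Counting dimensions, we see that either the pieces form a tree and $\chi$ is non-trivial on exactly one of them, or $\chi$ is trivial on all of them and they form a graph with one cycle, around which $\chi$ is non-trivial. Translating one floor in $z$ gives an element of $A=T$. So does translating in $x$ a piece on which $\chi$ is trivial. Hence the family of images is invariant under these translations.

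Two branches through a cluster lie on different components, and a suitable translation in $x$ moves them at different speeds. If one of them is a floor, we can therefore translate them arbitrarily relative to each other, and if neither is, we can pull them apart. Given three branches, some piece on which $\chi$ is trivial contains exactly one of them. As $f$ is general, each cluster meets at most two branches. If it meets two, their images are smooth and transverse, and one of them is a floor. By Lemma \ref{lem:obstruction}(1), $f$ is ramified on some branch through each cluster.

Apart from $K$ in case (2), the floors are unramified away from the gaps and the other components are rational. So there are no clusters in case (1), which is now proved. In case (2), every cluster lies at a ramification point of $K$. In particular $K$ is not contracted, and the clusters are nodes. Their images are determined by the cycle, up to finitely many choices.

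Suppose $K$ is a floor. It has no contact points, so $z$ is constant on it, and it has genus two because $T$ has codimension one. Nodes at all of its ramification points would leave it no moduli, and a single node is excluded by Lemma \ref{lem:obstruction}(2). So $K$ is not a floor, and has genus one. The function $z$ has two ramification points on it, counted with multiplicity, and again nodes cannot occupy both. Finally, by Lemma \ref{lem:obstruction}(2), the chain of cylinders through $K$ cannot close up into a loop. Hence it ends on floors.
\end{proof}

\subsection{Producing diagrams}
Pull $V$ back to the base of $\mathcal S[k]$, and let $\widehat V$ be its closure in the product of $\overline{\mathcal M}_g$ with the space of cycles in the fibers. It has dimension $g-1+k$. Consider a limit $f$ whose floors lie on the $k$ levels. Its other components may lie on extra levels inserted in the gaps. It defines a point on a local branch of $\widehat V$.

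Nearby limits are obtained by smoothing nodes of the stable curve. We \emph{keep} a node by setting its smoothing parameter equal to zero. Keeping a node that lies in the $i$-th gap forces $t_i=0$. A node keeps its weight and its direction as long as it persists. So \emph{two components cannot merge if an ascending chain from one to the other passes through a floor}, unless both merge with that floor.

\begin{lemma}\label{lem:purity}
Let $Z$ be a component through $f$ of the common zero locus of $k$ local functions on $\widehat V$. Suppose that $Z$ lies over the origin, and that on $Z$ the cycle determines the stable curve up to finitely many choices. Then the general point of $Z$ is a diagram. In it, each component of the stable curve of $f$ has been absorbed into a floor.
\end{lemma}
\begin{proof}
We have $\dim Z\ge g-1$, so Proposition \ref{prop:dim}(1) applies.
\end{proof}

The finiteness hypothesis holds if the floors are birational or remain of genus one, and the other components are pairs of pants that cannot merge with each other. A pair of pants may also carry an interior node with a transverse floor, provided all flows vanish there. Indeed, Lemma \ref{lem:obstruction}(1) forces such a node to stay at the ramification point of $z$.

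\begin{corollary}\label{cor:basic}
Let $V$ be a component.
\begin{enumerate}
\item $V$ contains a diagram. With a pearl diagram, it contains its whole connected family. We may assume that the floors of a diagram lie on different levels.
\item In a necklace contained in $V$, two distinct consecutive floors joined by a simple bundle can be merged into a floor of genus two.
\item If $V$ contains a diagram with a floor of genus at least two, it contains a diagram with more floors.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The central fiber of the closure of $V$ in the space of cycles has dimension $g-1$, so $V$ contains a diagram. By Lemma \ref{lem:purity}, applied to the $t_i$, each diagram in $V$ moves in $g-1$ dimensions. We saw that its floors can then be translated independently, and we push them to separate levels.

(2) Impose $t_i=0$ for all gaps but one. The resulting locus has dimension at least $g$, so the remaining gap is smoothed on it.

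(3) Let $v$ be a floor of genus $g_v\ge2$. Compactify the $(g-1)$-dimensional family by recording the cycle of each floor and the $x$-coordinate of each edge. On the lower section of its level, the equation of $v$ is a scalar multiple of a section with divisor $\sum w_ex_e$. So the cycle of $v$ contains this section along a divisor. The divisor is non-empty, since we can translate $v$ downwards.

At a general point of the divisor, the limit has a floor on a new level. If this were all that remained of $v$, the recorded data would vary in at most $g-1-g_v<g-2$ dimensions. So $v$ has broken into at least two floors. Translating the new level gives $d=g-1$, and the limit is a diagram.
\end{proof}

Let $\mu(V)$ be the largest number of floors of a diagram in $V$. Diagrams with $\mu(V)$ floors are pearl diagrams, and $\mu(V)\le\min(g-1,n)$.

\begin{lemma}\label{lem:generize}
Suppose the curves of a component $V'$ lie in the closure of $V$, and $V'$ contains a necklace. Then $V$ contains a diagram with one floor of the same degree on each level, and no cylinders. Its floors specialize to those of the necklace, and the weights in each bundle refine those of the necklace.
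\end{lemma}
\begin{proof}
We may take the necklace general, so that its cycle on each level is integral. This cycle lies on a $(g-1)$-dimensional component of the central fiber of the closure of $V$, over $t_1=\dots=t_k$. The general point of that component is a diagram whose cycle on each level is integral too.
\end{proof}

\section{Floors of Genus Two}\label{sec:two}
Let $\Gamma$ be a floor with only two contact points, $p$ below and $q$ above, both of weight $w$. We call it \emph{bivalent}. A loop around $p$ has class $\pm w\eps$, so we get a homomorphism
\[
\varphi\colon U=H_1(\Gamma)\to\overline H=H/\Z w\eps .
\]
Its composition with $z\colon\overline H\to\Z/\nu w$ is the \emph{flux}. The function $e^{2\pi iz}$ has divisor $\pm\nu w(p-q)$, and the flux is the character corresponding to the torsion point $p-q$ of the Jacobian. In particular it is non-zero.

Now let $\Gamma$ have genus two and lattice $\Sigma$, and let $N\geq 2$ be its degree over $\C/\Sigma$. Put $U_0=\ker(U\to\Sigma)$ and $U_F=U_0^\perp$. A \emph{splitting} is an orthogonal decomposition $U=U_1\oplus U_2$ into planes that map to $\Sigma$ with degrees $1$ and $N-1$.

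\begin{lemma}\label{lem:pair}
Suppose $V$ contains a diagram which is a necklace, except that one bivalent floor $\Gamma$ has genus two.
\begin{enumerate}
\item Take a splitting with non-zero flux on both summands. Then $V$ contains the necklace in which $\Gamma$ is replaced by two bivalent floors with homomorphisms $\varphi|_{U_1}$ and $\varphi|_{U_2}$, in one of the two possible orders.
\item Suppose $\eps\in\varphi(U_0)$, and $\Gamma$ is not the only floor. Then $V$ contains a necklace in which $\Gamma$ is replaced by a floor of genus one, and one of its two edges by a bundle $(1,w-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep the other floors fixed. Modulo translation, $\Gamma$ moves in a one-dimensional family, with $x(p)$ and $x(q)$ constant. A fixed curve has finitely many pairs $(p,q)$ with a given non-zero difference, so the moduli of $\Gamma$ vary. The Jacobian is determined by the complex structure on $U_0\otimes\mathbb R$. Hence the completed family surjects onto the compact modular curve that parametrizes these complex structures, with $\varphi$ as level structure.

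(1) Over $\mathbb R$, the plane $U_1$ is the graph of an orientation preserving isomorphism $U_F\to U_0$. Use it to transport the complex structure of $U_F$. At the corresponding point of the family, the stable curve is a union of two elliptic curves with homology $U_1$ and $U_2$. The limit of $p-q$ is non-trivial on both. So $p$ and $q$ lie on different components, away from the node, and the node has weight $w$.

(2) Choose a primitive $u\in U_0$ with $\varphi(u)=\eps$, and go to the cusp at which $u$ vanishes. The pointed stable curve has one floor, of genus one, lying on a loop whose nodes have weights $\pm1$ modulo $w$. The points $p,q$ do not lie on a tree attached to this loop, since a non-zero torsion point cannot specialize to zero. The loop has a lowest and a highest component, and a rational component can play these roles only if it contains $p$ or $q$, respectively.

Up to exchanging up and down, this leaves two cases. In the first, $p$ lies on a pair of pants joined to the floor by two edges, of weights $1$ and $w-1$. In the second, $p$ and $q$ lie on two pairs of pants joined by two such edges, one of which passes through the floor. In both cases, keep a node joining the floor to the pants below it, the node at $q$, and one node in each other gap. By Lemma \ref{lem:purity}, the lower pants is absorbed into the floor below, and the upper pants, if present, into our floor.
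\end{proof}

Merging two consecutive bivalent floors and then applying (1) will be called \emph{resplitting} the pair. One of the new floors has as its lattice the sum of the two old lattices. We do not control which of the new floors is on top, so we will need splittings in which both summands are generic.

A \emph{condition} is a surjection $\theta$ from $U$ to $\Z/\ell$, with $\ell$ prime, or to $\Z/4$. It is a \emph{lattice condition} if it vanishes on $U_0$. A splitting \emph{satisfies} $\theta$ if $\theta$ is non-zero on both summands. One condition, with values in some $\Z/\ell$, suffices to keep both summands out of a given proper subgroup of $U$.

\begin{lemma}\label{lem:avoid}
A finite set of conditions is satisfied by some splitting, provided that it contains
\begin{itemize}
\item at most three with values in $\Z/\ell$, for each odd $\ell$;
\item at most two with values in $\Z/2$, of which at most one is not a lattice condition;
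\item at most one with values in $\Z/4$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:kani}, the symplectic lattice $U$ with its map to $\Sigma$ depends only on $N$. So there is a splitting in which the two maps $U_i\to\Sigma$ are the identity and $\operatorname{diag}(1,N-1)$. Since $NU\subset U_F\oplus U_0$, the product $\mathbf G$ of the level $N$ congruence subgroups of $\operatorname{SL}(U_F)$ and $\operatorname{SL}(U_0)$ acts on $U$, and permutes the splittings. It contains the transvections along vectors of $U_F$ and $U_0$. By strong approximation, we may treat each prime separately.

Identify a condition $\theta$ with a vector of $U/\ell$. It fails if it lies in $U_1\cup U_2$, and it is a lattice condition if it lies in $U_F$. We bound the proportion of its $\mathbf G$-orbit that fails.

If $\ell\nmid N$, then $U/\ell=U_F\oplus U_0$, and $\mathbf G$ acts through the full product of special linear groups. Each of $U_F,U_0$ meets $U_1\cup U_2$ in at most a line. So for $\theta\in U_F\cup U_0$ the proportion is at most $1/(\ell+1)$. The other vectors form one orbit, of size $(\ell^2-1)^2$. Here the proportion is at most $2/(\ell^2-1)$, and for $\ell=2$ it is $4/9$.

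If $\ell\mid N$, then $U_F=U_0$ modulo $\ell$, and this plane is transverse to $U_1$ and $U_2$. Its vectors never fail. The orbit of any other vector is a coset of $U_0$, and the proportion is $2/\ell^2$.

For odd $\ell$ each proportion is at most $1/4$. For $\ell=2$ the total is at most $7/9$. This settles the conditions with values in $\Z/\ell$. Suppose finally that the condition $\theta$ with values in $\Z/4$ lies in $U_i$. By the description above, there is $u\in U_F\cup U_0$ with $\langle\theta,u\rangle$ odd and $u\notin U_i$ modulo $2$. A suitable even power of the transvection along $u$ changes $\theta$ to $\theta+2u$, and is trivial modulo all the primes involved.
\end{proof}

In particular, every pair of consecutive bivalent floors can be resplit.

\section{Reduction to Necklaces}\label{sec:necklaces}

\subsection{Elliptic edges}
We say that $V$ has an \emph{elliptic edge} if it contains a family as in Proposition \ref{prop:dim}(2), with no interior node.

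\begin{lemma}\label{lem:pinch}
Suppose $V$ has an elliptic edge $e$, of weight $w_e$. Let $\Z D\eps$ be the image in $H$ of the homology of $K$ minus its contact points.
\begin{enumerate}
\item The closure of $V$ contains a component $V'$ of genus $g-1$, which contains the diagram obtained by replacing $K$ by a cylinder. The group $\pi(V)$ is generated by $\pi(V')$ and $D\eps$.
\item $V$ contains the diagram in which $e$ is replaced by two edges of weights $D$ and $w_e-D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference of the contact points of $K$ has order $w_e/D\ge2$. With the cycle fixed, $K$ varies over a complete curve that surjects onto the modular curve $X_1(w_e/D)$. We work over $t_1=\dots=t_k$, which uses up $k-1$ equations.

(1) At one cusp, $K$ becomes a cylinder with two points glued to an interior node. Keeping this node gives a locus of dimension $g-1$. The coordinates of the glued points differ by a root of unity, so the cycle determines the stable curve up to finitely many choices. If the locus lay over the origin, Lemma \ref{lem:purity} would give a diagram with a node of weight zero, which is absurd. So it dominates the $t$-disc. All other nodes have non-zero weight, and are smoothed for $t\ne0$. This gives $V'$, and the loops that we lose lie in a neighborhood of $K$.

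(2) At another cusp, $K$ becomes two pairs of pants joined by nodes of weights $D$ and $w_e-D$. Keep one of these nodes and apply Lemma \ref{lem:purity}.
\end{proof}

Conversely, elliptic edges arise when parallel edges collide. Take a general pearl diagram in $V$, with floors on different levels. Suppose that in the infinite stack two edges $e_1,e_2$ both go up from $v$ to $v'$. Let $p_i\in v$ and $q_i\in v'$ be their ends. Write their weights as $Da_1,Da_2$ with $a_1,a_2$ coprime, and set $M=a_1+a_2$.

For $\sigma\in\C$, move $e_1$ by $a_2\sigma$ and $e_2$ by $-a_1\sigma$. The sets
\[
\Omega=\{\sigma: p_1=p_2\},\qquad\Omega'=\{\sigma: q_1=q_2\}
\]
are cosets of $\frac1M\Lambda_v$ and $\frac1M\Lambda_{v'}$, where $\Lambda_v,\Lambda_{v'}$ are the lattices of the two floors. Along such a collision, the edges move according to the flows of the graph in which $e_1$ and $e_2$ are merged.

If $v'$ is a translate of $v$ under $\langle\gamma\rangle$, we call the edges \emph{loops}. In that case we assume that the two ends of the merged edge do not have identically the same $x$-coordinate. By Lemma \ref{lem:graph}, at most one other contact point $p_0$ can then collide with the $p_i$, and it is a lower contact point of weight $DM$. Likewise, at most one point $q_0$, an upper one, can collide with the $q_i$. Call $\sigma\in\Omega$ \emph{clean} if $p_1\ne p_0$, and if moreover $q_1,q_2\ne q_0$ whenever $\sigma\in\Omega'$ or the edges are loops.

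\begin{lemma}\label{lem:parallel}
In this situation, the following hold.
\begin{enumerate}
\item If $\sigma\in\Omega\setminus\Omega'$ is clean, then $V$ contains a diagram in which $e_1,e_2$ are merged, and $v'$ has absorbed the cycle $e_1-e_2$ to become a floor of genus two.
\item If $\sigma\in\Omega\cap\Omega'$ is clean and the diagram has $\mu(V)$ floors, then $V$ has an elliptic edge in place of $e_1,e_2$.
\item If the edges are not loops and $\Omega\not\subset\Omega'$, then $\Omega\setminus\Omega'$ has a clean point. If the edges are loops, or if $\Omega=\Omega'$, then $\Omega$ has a clean point.
\end{enumerate}
\end{lemma}
\begin{proof}
In the limit at $\sigma$, the edges $e_1,e_2$ start from a pair of pants $Y$ just above $v$. By Lemma \ref{lem:graph}, no two upper contact points of $v'$ have the same $x$-coordinate, so $v'$ is still birational. We keep the node between $v$ and $Y$, and set $t_i=0$ for the other gaps.

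(1) If no $q_i$ equals $q_0$, Lemma \ref{lem:purity} shows that $Y$ is absorbed into $v'$. Otherwise there is a second pair of pants just above $v'$, in a different gap, and it cannot merge with $Y$. Write $t_i=yy'$ near this gap, where $y'$ vanishes on the level of $v'$. The zero of $dz$ on the second pants defines a meromorphic map $b$ from our branch of $\widehat V$ to $\mathcal S[k]$. Pass to its graph, and replace the equation $t_i=0$ by $y'(b)=0$. The proof of Lemma \ref{lem:purity} is unchanged, and the second pants cannot now be absorbed into a higher floor. So both are absorbed into $v'$.

(2) Now $e_1,e_2$ end on a second pair of pants. If Lemma \ref{lem:purity} applied, both pants would be absorbed into $v'$, contrary to Corollary \ref{cor:basic}(3). So they merge into a curve of genus one, whose modulus varies with the cycle fixed.

(3) The condition $p_1=p_0$ has density at most $1/M^2\le1/4$ in $\Omega$. If $\Omega\not\subset\Omega'$, then $\Omega\cap\Omega'$ has density at most $1/2$. In the other two cases $\Lambda_v$ and $\Lambda_{v'}$ have the same index in $\Lambda$. Localizing at the primes dividing $M$, we see that each condition $q_i=q_0$ also has density at most $1/M^2$ in $\Omega$.
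\end{proof}

The next proposition replaces the hyperplane section argument of \cite{CH,Bu}.

\begin{proposition}\label{prop:hodge}
If $\mu=\mu(V)<g-1$, then $V$ has an elliptic edge, in a limit with at least $\mu$ floors.
\end{proposition}
\begin{proof}
Let $W$ be a $(g-1)$-dimensional family of pearl diagrams in $V$, with one floor on each of $\mu$ levels. Work over $t_1=\dots=t_\mu$, and choose $\mu$ general sections of the family of surfaces, one through each level. Consider the maps with $\mu$ marked points on these sections, whose cycles lie on $g-2-\mu$ general hyperplanes. Those in $W$ with the marked points on floors form a curve. After base change and resolution, a component of this curve lies in the central fiber of a surface $\mathcal Y$, fibered over the disc in connected complete curves, whose general point is a curve of $V$.

By our general choices, each map in the central fiber of $\mathcal Y$ is a general member of a family with $d\ge g-2$. For the same reason, the marked points never meet a cluster: families with clusters have $d\le g-2$, and this would be one more condition. So the marked points stay on floors, and every map in the central fiber has at least $\mu$ floors.

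A map from a fixed curve to $S_t$, with $\chi$ non-trivial, is determined by its homotopy class up to translation in $z$. Our curves pass through a fixed point, so the general fiber of $\mathcal Y$ is a non-isotrivial family. The Hodge bundle has positive degree on it, and hence on some component of the central fiber. Along that component, the normalization of some component of the domain varies in moduli. The maps there are not diagrams, as a diagram with $\mu$ floors has only rigid floors of genus one. So $d=g-2$, the cycle is constant, and Proposition \ref{prop:dim}(2) applies.

If there is no interior node, we are done. Otherwise $K$ meets a floor $v$ at an interior node, at which all flows vanish. Let $K$ degenerate to two pairs of pants, as in Lemma \ref{lem:pinch}(2). The node lies at the ramification point of one of them, say the lower one. Keep a node between the two pants. By Lemma \ref{lem:purity}, the lower one is absorbed into $v$, and the upper one into the floor $v'$ at the top of the edge. We obtain a pearl diagram with two parallel edges from $v$ to $v'$.

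The edge that was below $K$ now ends at a lower contact point of $v$, and along the collision it has the same $x$-coordinate as the merged edge. If our edges are loops, Lemma \ref{lem:graph} shows that the upper end of the merged edge cannot also have this $x$-coordinate. So Lemma \ref{lem:parallel} applies. After exchanging up and down if necessary, there is a clean point. Its part (1) is excluded by maximality, and part (2) gives the elliptic edge.
\end{proof}

\begin{corollary}\label{cor:necklace}
Let $V$ be primitive. Its closure contains a component $V^0$ that contains a simple necklace with $\mu(V)$ floors, whose lattices and their $\gamma$-translates generate $\Lambda$. Moreover, $V$ contains a necklace with $\mu(V)$ floors.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:hodge} and Lemma \ref{lem:pinch}(1) until we reach a component $V^0$ of genus $\mu(V^0)+1$. Then $\mu(V^0)\ge\mu(V)$, and $\pi(V^0)$ and $\eps$ generate $\pi$. The graph of a diagram with $\mu(V^0)$ floors is a cycle. It winds once around $X_k$, because $\pi(V^0)$ surjects onto $\pi/H$. So it is a simple necklace, and its lattices generate $\Lambda$. Conclude by Lemma \ref{lem:generize}.
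\end{proof}

\subsection{Moving an edge to the next bundle}
Consider a necklace in $V$ with at least three floors. Let $v^-,v,v^+$ be consecutive floors, and $B,B'$ the bundles below and above $v$.

\begin{lemma}\label{lem:transfer}
Suppose $B$ has two edges of weights $a,a'$, and $B'$ has an edge of weight $b>a$. If $B=(a,a')$ and $B'=(w)$, assume also that either $a<a'$, or $a=a'$ and the flux of $v$ is non-zero modulo $\nu w/2$. Then $V$ contains a necklace with the same lattices, in which $a,a'$ are merged and $b$ is split into $a$ and $b-a$.

If $B=(1,w-1)$ and $a=1$, the end of the merged edge on $v^-$ can be put at any of its $w^2$ possible positions that is not another contact point.
\end{lemma}
\begin{proof}
We name edges by their weights, and proceed in two steps.

First let $a$ and $b$ collide on $v$. This creates a pair of pants just above $v$. Since bundles move independently, and $a\ne b$, a further collision on $v$ or $v^+$ can be forced only if $B=(a,a')$ and $B'=(w)$. It would then be a collision of all three contact points of $v$. If $a<a'$, this happens for at most one of the $(a'/\gcd(a,a'))^2\ge4$ positions of $a'$, and we choose another. If $a=a'$, it would make $z$ constant on $v$, and the flux zero modulo $\nu w/2$.

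A collision may also be forced on $v^-$. It gives one more pair of pants, which lies next to $v^-$, or is joined to it by a separating interior node if all three contact points of $v^-$ collide. The two pants cannot merge, because an ascending chain between them passes through $v$. Keep the node between $v$ and the first pants. In each other gap keep one node, choosing it on the far side from $v^-$ of the second pants. By Lemma \ref{lem:purity}, we get a pearl diagram in which $a$ goes directly from $v^-$ to $v^+$, and $b$ is replaced by $b-a$.

Next let $a$ and $a'$ collide on $v^-$, moving along the triangle that they form with $b-a$. There are $((a+a')/\gcd(a,a'))^2\ge4$ positions for this collision, and by Lemma \ref{lem:graph} at most one involves a third point. Choose any other. No collision is forced on $v$: a lower and an upper contact point of $v$ can have identically the same $x$-coordinate only if $v$ has just these two, and then their difference is a non-zero constant. A collision forced on $v^+$ gives one pair of pants, which we send back to $v^+$ as before. Keep the node between $v^-$ and the new pants. The latter is absorbed into $v$, and we get the required necklace.
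\end{proof}

\begin{proposition}\label{prop:mu}
If $V$ is primitive and $g\ge6$, then $\mu(V)=\min(g-1,n)$.
\end{proposition}
\begin{proof}
Suppose $\mu=\mu(V)<g-1$, and consider necklaces in $V$ with $\mu$ floors. Any two edges of a bundle have $\Omega=\Omega'$, by Lemma \ref{lem:parallel} and maximality. This includes the case $\mu=1$, where there are at least five loops subject to a single linear relation, so that every collision is clean. Hence the floors at the ends of a non-simple bundle have the same lattice, and the cycles in the bundle project into it. By primitivity, the lattices and their $\gamma$-translates generate $\Lambda$. It is therefore enough to show that any two consecutive floors have the same lattice, for then all floors have degree one. For $\mu=1$ we are done.

Let $\mu=2$. Since $n>2$, two consecutive floors of the simple necklace in $V^0$ have different lattices. Resplitting them gives floors of different degrees. By Lemma \ref{lem:generize}, $V$ contains a necklace with these degrees. It has a non-simple bundle, a contradiction.

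Let $\mu\ge3$. If some necklace has an edge of weight $a<w/2$, then either the next bundle has such an edge already, or Lemma \ref{lem:transfer} puts one there. So each bundle in turn can be made non-simple, and we are done.

Otherwise, all weights in these necklaces are $w$ or $w/2$. By Lemma \ref{lem:generize}, the same holds for necklaces with $\mu$ floors in any component in the closure of $V$. Remove the non-simple bundles one at a time, by Lemmas \ref{lem:parallel}(2) and \ref{lem:pinch}(1). At each step $D=w/2$, by Lemma \ref{lem:pinch}(2). So in the resulting simple necklace, the flux of some floor is non-zero modulo $\nu w/2$. Resplit successive pairs, using Lemma \ref{lem:avoid}, until this holds for every floor. Then return to $V$ by Lemma \ref{lem:generize}. Now Lemma \ref{lem:transfer} applies with $a=w/2$, and we finish as before.
\end{proof}

\section{An Edge of Weight One}\label{sec:one}

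\begin{proposition}\label{prop:one}
Suppose a primitive component $V$ contains a simple necklace with $\mu\ge5$ floors. Then it contains a necklace with $\mu-1$ floors, in which one bundle is $(1,w-1)$ and the others are simple.
\end{proposition}

By Lemma \ref{lem:pair}(2), it suffices to find two consecutive floors, in some simple necklace in $V$, for which $\eps\in\varphi(U_0)$. Primitivity says that the images of all the floors in the infinite stack generate $\overline H$.

\subsection{When $w$ has an odd prime factor}
Fix such a factor $\ell_0$. The $\ell_0$-primary part of the flux is non-zero on some floor. Resplitting successive pairs, we arrange that it is non-zero on every floor. In this subsection we consider only simple necklaces with this property. We maintain it by one condition at $\ell_0$ in every resplitting. A \emph{run} is a sequence of at most $\mu$ consecutive floors.

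\begin{observation}\label{obs}
Suppose one floor of a run has lattice $\Sigma$, and another has a lattice not contained in $\Sigma$. Then resplittings inside the run produce a floor whose lattice strictly contains $\Sigma$.
\end{observation}

Indeed, resplit successive pairs from the second floor towards the first, each time keeping both new lattices out of $\Sigma$. When the first floor is reached, resplit once more.

\begin{claim}\label{claim:two}
Some necklace has two floors of degree one.
\end{claim}
\begin{proof}
Among all necklaces choose a floor $u$ of least degree. Subject to this, choose a floor $u'$ of least degree strictly between $u$ and $\gamma u$. Let $\Sigma,\Sigma'$ be their lattices. By Observation \ref{obs}, all floors strictly between $u$ and $\gamma u$ have lattices in $\Sigma'$, and $\Sigma'\subset\Sigma\cap\gamma\Sigma$.

Suppose $\Sigma'\ne\Sigma$. By symmetry, we may assume that the floor just above $u$ is not $u'$. Resplit it with $u$, so that neither new lattice lies in $\Sigma'$ or in $\gamma^{-1}\Sigma'$. This adds two lattice conditions. One new floor has lattice $\Sigma$. The other lies above or below it, and so in a run with $u'$ or with $\gamma^{-1}u'$ that avoids it. Observation \ref{obs} contradicts the choice of $u'$.

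So $\Sigma'=\Sigma=\gamma\Sigma$. This lattice contains all the others, and hence equals $\Lambda$.
\end{proof}

\begin{claim}\label{claim:three}
Some necklace has three floors of degree one.
\end{claim}
\begin{proof}
Suppose not. Two floors of degree one divide the others into runs $I$ and $J$. Choose a necklace with a floor $u\in I$ of least possible degree, then with $J$ as long as possible, and then with a floor $u'\in J$ of least possible degree.

If $I$ has an end other than $u$, resplit it with the adjacent floor of degree one, keeping both new lattices out of that of $u$. The new floor of degree greater than one joins either $I$ or $J$. The first contradicts the choice of $u$, by Observation \ref{obs}, and the second contradicts the choice of $J$. So $I=\{u\}$, and $J$ has at least two floors.

Now resplit an end of $J$ other than $u'$ with the adjacent floor of degree one, keeping both new lattices out of those of $u$ and $u'$. Whichever run the new floor joins, Observation \ref{obs} gives a contradiction.
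\end{proof}

For a floor $u$ of degree one and a prime $\ell\mid w$, let $H_\ell(u)\subset\overline H$ be generated by the image of $u$ and by $\ell\eps$. It has index $\ell$ and does not contain $\eps$. If the image of the floor above $u$ is not in $H_\ell(u)$, then for this pair $\varphi(U_0)\not\subset\Z\ell\eps$. We want this for all $\ell\mid w$ at once.

To \emph{sweep towards $u$} is to resplit the successive pairs strictly between $u$ and $\gamma u$, from top to bottom. At each step, for every $\ell$ such that the image of the pair is not in $H_\ell(u)$, we keep both new images out of $H_\ell(u)$. Lemma \ref{lem:avoid} allows this. At the end, the floor above $u$ is outside $H_\ell(u)$ for every $\ell$ for which some floor of the run was. Note that resplitting never lowers the number of floors of degree one.

Start with the necklace of Claim \ref{claim:three}, and sweep towards one of its floors $u$ of degree one. Let $v$ be the floor now above $u$. Choose a third floor $u^*$, of degree one, between $v$ and $\gamma u$. The run strictly between $u^*$ and $\gamma u^*$ contains $\gamma u$ and $\gamma v$. We check that it is not contained in any $H_\ell(u^*)$.

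If $v$ is outside $H_\ell(u)$, the image of the pair $\gamma u,\gamma v$ contains a multiple of $\eps$ prime to $\ell$, so it is not in $H_\ell(u^*)$. Otherwise $H_\ell(u)$ contains a full period of floors, and equals $H_\ell(u^*)$. By primitivity it is not $\gamma$-invariant, so it does not contain the image of $\gamma u$. Sweeping towards $u^*$ now gives the required pair.

\subsection{When $w$ is a power of two}
Here $4\mid w$. Suppose that $\varphi(U_0)\subset2\Z\eps$ for every pair of consecutive floors in every simple necklace in $V$. Replace the lattice of each floor by its image in $H/2\Z\eps$, which projects isomorphically onto the lattice. Keeping a floor out of a subgroup of $H/2\Z\eps$ is then a lattice condition. So Observation \ref{obs} holds for these images, with one further condition to keep the flux non-zero.

Repeat the proof of Claim \ref{claim:two}. Its first paragraph shows that the image $\Sigma$ of $u$ contains a full period of floors. By primitivity, the flux of $u$ is non-zero modulo $2\nu$, and so has order at least three. In the resplitting of the second paragraph, we can therefore keep the flux non-zero by a condition with values in $\Z/4$, or in $\Z/\ell$ for an odd $\ell$. So Lemma \ref{lem:avoid} applies there too. We conclude that $\Sigma=\gamma\Sigma$ contains the images of all floors. But $\eps\notin\Sigma$, contradicting primitivity. This completes the proof of Proposition \ref{prop:one}.\qed

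\section{Irreducibility of the Severi Variety}\label{sec:irr}

\subsection{Hooks}
A \emph{hook} is a bundle $(1,\dots,1,w-r+1)$ with $r$ edges, where $1\le r\le w$. A \emph{hook necklace} is one in which all bundles are hooks. Each bundle has a class $c=\sum w_ex_e\in\Pic^wF_0$. Crossing a floor of degree $d$ changes it by $d\eta$, for a suitable choice of the sign of $\eta$. So a necklace has a well defined \emph{class} in $\Pic^wF_0/\langle\eta\rangle$. We will see in \S\ref{sub:proof} that this class depends only on the component containing the necklace.

\begin{lemma}\label{lem:hooks}
Suppose $V$ contains a necklace with at least three floors and an edge of weight one. Then it contains a hook necklace with the same lattices, with the edges distributed among the bundles in any prescribed way.
\end{lemma}
\begin{proof}
Lemma \ref{lem:transfer} always applies with $a=1$, unless the next bundle consists of edges of weight one. Send an edge of weight one into the next bundle and back. In this way we can move a unit of weight from any edge of weight at least two in that bundle to any other edge in it. So we can make it a hook. We then move on, and go once around the necklace. Once all bundles are hooks, edges of weight one can be passed freely between neighbors.
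\end{proof}

\begin{lemma}\label{lem:second}
Suppose $V$ contains a necklace with at least four floors, in which one bundle is $(1,w-1)$ and the others are simple. Then any two consecutive floors can be replaced by one floor and a second edge of weight one, without changing the other lattices.
\end{lemma}
\begin{proof}
Move the bundle $(1,w-1)$ upwards past the two floors. By the last part of Lemma \ref{lem:transfer}, each of them is left with any of its $w^2$ possible homomorphisms $\varphi$ that has non-zero flux. Among all $w^4$ choices, the restriction of $\varphi$ to the primitive sublattice $U_0$ is equidistributed in $\operatorname{Hom}(U_0,\Z\eps/\Z w\eps)$. It is surjective for a proportion $\prod_{\ell\mid w}(1-\ell^{-2})>1/2$ of them, and at most $2/9$ of them are excluded. Apply Lemma \ref{lem:pair}(2).
\end{proof}

\subsection{High genus}

\begin{proposition}\label{prop:high}
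Let $V$ be primitive, with $g\ge n+2$. Then $V$ contains every hook necklace of its genus and class with $n$ floors.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:mu}, $V$ contains necklaces with $n$ floors. These floors have degree one.

\emph{Step 1: the closure of $V$ contains a primitive component $V'$ of genus $g-1$.}
Among these necklaces, choose two edges in a bundle whose weights have the least greatest common divisor $D$. We use the notation of Lemma \ref{lem:parallel}. The set $\Omega=\Omega'$ has $M^2$ classes modulo $\Lambda$, and at most two of them are not clean. A clean one gives an elliptic edge. By Lemma \ref{lem:pinch}(2) and minimality, the integer attached to it there is our $D$. So we get a component $V'$ such that $\pi(V')$ and $D\eps$ generate $\pi$.

Suppose $V'$ is not primitive. As $\eps$ is central, there is a homomorphism $\pi\to\Z/\ell$ killing $\pi(V')$ but not $D\eps$. Then $\ell$ divides $M$ and all weights of the new necklace, and does not divide $D$. The images of $v$ and of the floor below it are the same complement to $\eps$ in $H/\Z\ell\eps$.

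For a floor of degree one, this complement corresponds to the point $\sum\pm(w_e/\ell)x_e$ of $\Pic^0F_0$, an $\ell$-th root of $\eta$. Replacing $\sigma$ by $\sigma+\lambda/M$, with $\lambda\in\Lambda$, changes this point by $\pm Da_2\lambda/\ell$ for $v$, and does not change it for the floor below. So each prime $\ell\mid M$ excludes at most one class of $\lambda$ modulo $\ell$. At least $M^2\prod_{\ell\mid M}(1-\ell^{-2})\ge3$ classes remain, and one of them is clean.

\emph{Step 2: $V$ contains a necklace with $n$ floors and an edge of weight one.}
For $g>n+2$, this follows by induction from Step 1 and Lemma \ref{lem:generize}. Let $g=n+2$. By Propositions \ref{prop:mu} and \ref{prop:one}, $V'$ contains a necklace with $n-1$ floors and a bundle $(1,w-1)$. One floor $u$ has degree two, and we move the non-simple bundle away from it.

Apply Lemma \ref{lem:generize}. Either $u$ acquires genus two, or there is one more edge. In the latter case, use Lemma \ref{lem:hooks} to put a bundle $(1,w-1)$ just below $u$ and another away from it. The two ends of the first have different lattices, so Lemma \ref{lem:parallel}(1) again makes $u$ a bivalent floor of genus two. Now split $u$ by Lemmas \ref{lem:pair}(1) and \ref{lem:avoid}.

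\emph{Step 3.}
The moves of Lemma \ref{lem:hooks} can be reversed, so we may assume that the non-simple bundles of the necklace we want are consecutive. By that lemma, $V$ contains a hook necklace with the same distribution of edges. We choose the place where the distribution starts so that the classes $c$ agree exactly.

The positions of the edges of a non-simple hook, with given $c$, form a connected family. It remains to set the $x$-coordinates of the simple bundles. Send an edge of weight one up through all of them, and bring it back. Each time it leaves a bundle, the last part of Lemma \ref{lem:transfer} lets us prescribe the position of the remaining edge. If the bundle above the last simple one becomes simple in the process, we use this freedom on the way up to keep it from obstructing the first prescription.
\end{proof}

Here, and below, reversing the moves is justified by Lemma \ref{lem:smooth}: a hook necklace lies in exactly one component, so we may apply the moves to the necklace we want, inside its own component.

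\subsection{Low genus}
Now suppose $6\le g\le n+1$. By Propositions \ref{prop:mu} and \ref{prop:one} and Lemma \ref{lem:second}, a primitive $V$ contains hook necklaces with $g-3\ge3$ floors. They have two more edges than floors, and by Lemma \ref{lem:hooks} we may put the two extra edges anywhere. This gives the control over the order of floors that Lemma \ref{lem:pair} lacks.

\begin{lemma}\label{lem:swap}
In such a necklace, let $v,v^+$ be consecutive floors, with the bundle $(1,1,w-2)$ below $v$. Then they can be replaced by any two floors with the same weights, the same total degree, the same sum of lattices, and the same position of the edge above $v^+$. The other lattices and simple edges do not change.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the sum of the lattices. Merge the two floors into a floor $\Gamma$ of genus two, with lower contact points $p_1,p_2,p$ and upper contact point $q$. Then $\Gamma\to\C/\Sigma$ is primitive, $x(q)$ is fixed, and
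\[
p_1+p_2\sim wq-(w-2)p\pm\eta .
\]
Consider all floors of this kind. By Theorem \ref{thm:kani}, the data $(\Gamma\to\C/\Sigma,p,q)$ form an irreducible threefold. They determine $p_1+p_2$, except when the right side is canonical. For each $\Gamma$ that happens for finitely many $(p,q)$, and then $p_1+p_2$ moves in a pencil. Including translation in $z$, our floors form one irreducible family $\mathcal G$ of dimension four, together with loci of smaller dimension.

The other $g-5$ floors contribute only their translations. So the $(g-1)$-dimensional family of merged diagrams in $V$ dominates $\mathcal G$. Any pair of floors as in the statement lies in the closure of $\mathcal G$. Indeed, with its contact points free, its logarithmic normal bundle is the dualizing sheaf twisted by the four outer contact points. This has no $H^1$, so the pair can be smoothed in a family of the expected dimension. Take the pair general in its connected family, and lift an arc converging to it. The other floors do not degenerate, and the limit is the required necklace.
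\end{proof}

\begin{proposition}\label{prop:low}
Let $V$ be primitive, with $6\le g\le n+1$. Then $V$ contains every hook necklace of its genus and class with $g-3$ floors, all but one of degree one.
\end{proposition}
\begin{proof}
\emph{Step 1: there is a floor of degree one.}
Among the hook necklaces in $V$ with $g-3$ floors, choose a floor $u$ of least degree, with lattice $\Sigma$. By Lemma \ref{lem:swap} and minimality, the lattice of the next floor lies in $\Sigma$. The same lemma moves $u$ above that floor, leaving behind any sublattice of $\Sigma$ of the appropriate index.

If $\gamma\Sigma\ne\Sigma$, leave behind a lattice not contained in $\gamma^{-1}\Sigma$. Continuing upwards, $u$ meets the $\gamma$-translate of that floor, a contradiction. So $\gamma\Sigma=\Sigma$, and after one turn all lattices lie in $\Sigma$.

Suppose $\Sigma\ne\Lambda$, and put a bundle $(1,w-1)$ on each side of $u$. By primitivity, the cycle in one of them, say the lower one, does not project into $\Sigma$. For this bundle, $\Omega$ and $\Omega'$ are disjoint. Move the other bundle one step up. By Lemma \ref{lem:parallel}(1), $u$ becomes a bivalent floor of genus two, whose lattice strictly contains $\Sigma$. Split it by Lemma \ref{lem:pair}(1), and apply Lemma \ref{lem:second} to two floors other than the one with the larger lattice. This contradicts the choice of $u$.

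\emph{Step 2: all floors but one can be given degree one.}
By Lemma \ref{lem:swap}, a floor of degree one can be moved past any other floor, changing the lattice of the latter to any lattice of the same index. If there are two floors of degrees $d,d'>1$, we can thus make two such floors adjacent, with lattices $d\Z\oplus\Z$ and $\Z\oplus d'\Z$ in some basis of $\Lambda$. These generate $\Lambda$, so we can replace the two floors by floors of degrees $1$ and $d+d'-1$.

\emph{Step 3.}
Let $u$ be the floor of degree greater than one. We may assume that the bundle $(1,1,w-2)$ is just below $u$, both in our necklace and in the one we want. Moving $u$ up one step changes the class $c$ of this bundle by $\eta$, so we can make the classes agree exactly.

Send an edge of weight one downwards around the necklace, stopping short of the bundle just above $u$, and bring it back. As in Proposition \ref{prop:high}, this sets the positions of all simple edges except the one just above $u$. If that edge obstructs the first prescription, we move it beforehand by Lemma \ref{lem:swap}. A last application of Lemma \ref{lem:swap} gives $u$ and the floor above it the required form.
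\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}
The following lemma does not depend on the rest of this section.

\begin{lemma}\label{lem:smooth}
A hook necklace with $k\ge3$ floors lies in exactly one component $V$. If its bundles have $r_1,\dots,r_k$ edges, and the numbers $w-r_i+1$ have no common factor, then the general fiber $V_t$ is irreducible.
\end{lemma}
\begin{proof}
The floors are unramified over $F_0$. So the logarithmic normal bundle of the necklace is the line bundle $\omega_C\otimes\chi$, which has no $H^1$. By the deformation theory of admissible maps \cite{Li,Ki}, its deformation space in $\mathcal S[k]$ is smooth over the germ
\[
\{\lambda_e^{w_e}=t_i\ \text{ for each edge $e$ in the $i$-th gap}\},
\]
where $\lambda_e$ is the smoothing parameter of the node $e$. In a hook, all weights but one equal one. So this germ is smooth, with one coordinate $\lambda_i$ for each gap, and there is a unique component through the necklace. Its curves are integral of genus $g$, because a general necklace in the family has birational floors.

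In these coordinates $t=\prod\lambda_i^{w-r_i+1}$. If the exponents have no common factor, the local fibers of $t$ are connected. They single out a component of $V_t$ invariant under monodromy. Since $V$ is irreducible, there is no other.
\end{proof}

Let us check that the class of a necklace is determined by $\beta$. The group $\Pic^0S_t$ comes from the Albanese curve, and translations in $z$ act trivially on $\operatorname{NS}(S_t)$. So the restriction of $\mathcal O(C)$ to an Albanese fiber is a line bundle $\beta|_F$ that depends only on the class $\beta$ of $C$. It is invariant under $x\mapsto\zeta x$, so it takes finitely many values, and is constant on each component $V$. Let the fiber specialize to a level inserted in a gap of a necklace in $V$. We see that $\beta|_F$ is the pullback of the class $c$ of that bundle, and so it determines $c$ modulo $\eta$.

Now take two components of $V^{\prim}_{\beta,g}(S_t)$, for a general small $t$. They extend to primitive components $V$ and $V^*$ with the same class. By Proposition \ref{prop:high} or \ref{prop:low}, these contain the same hook necklaces. We can distribute the edges so that either two of the $r_i$ differ by one, or some $r_i$ equals $w$. By Lemma \ref{lem:smooth}, $V=V^*$ and $V_t$ is irreducible. So $V^{\prim}_{\beta,g}(S_t)$ has at most one component.

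For non-emptiness, note that $\beta$ is effective, as it is ample with Euler characteristic $wn>0$. A limit of divisors of class $\beta$ cuts out on a gap a class $c$ that pulls back to $\beta|_F$. Going once around the cycle shows that $\gamma c=c+n\eta$. This is the only relation needed to write down a hook necklace of class $c$ as in Proposition \ref{prop:high} or \ref{prop:low}, given that $g-1\le wn$. It has an edge of weight one and a floor of degree one, so its smoothings are primitive. Their class is numerically equivalent to $\beta$, and has the same restriction to the Albanese fibers. The difference is therefore pulled back from a divisor of degree zero on the Albanese curve, so their class is $\beta$.

Finally, the number of components of $V^{\prim}_{\beta,g}(S_t)$ is constant as $\tau$ ranges over the upper half plane minus a countable set. There are countably many pairs $(\beta,g)$, and the theorem follows.\qed

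\subsection{Further remarks}
A component of $V_{\beta,g}(S)$ whose curves do not lift to an abelian surface comes from primitive curves on a bielliptic unramified cover $S'\to S$. When their class on $S'$ and their genus are in the range of Theorem \ref{thm:main}, the component is determined by the cover and by that class.

We have not treated $g\le5$, $w\le2$ or $n\le4$, nor special values of $E$, and we do not claim that these bounds are sharp. Also, our curves move in an algebraic equivalence class. For a fixed linear system, the theorem says that the translations in $z$ preserving it act transitively on the primitive components.

\end{document}
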